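\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathabx,a4wide,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\spin}{\mathfrak{s}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sB}{\mathsf{b}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\HMt}{\widecheck{\mathit{HM}}}
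\newcommand{\HMf}{\widehat{\mathit{HM}}}
\newcommand{\HMb}{\overline{\mathit{HM}}}

\begin{document}
\title[Monopole Floer homology of periodic mapping tori]{Monopole Floer homology of periodic mapping tori and symmetric products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the monopole Floer homology of the mapping torus of any finite order automorphism $\varphi$ of a compact Riemann surface, in every spin$^c$ structure, over the integers and with every local coefficient system. The answer is an explicit chain complex, built from the cohomology of the Jacobian of the quotient curve and the character of $\varphi$ on $H^0(L)-H^1(L)$ for an invariant line bundle $L$. This extends a theorem of F.~Lin, who treated theta characteristics when the quotient is $\PP^1$. As an application, we show that in torsion spin$^c$ structures the reduced Floer homology is a free abelian group, and we give a closed formula for its rank.
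\end{abstract}

\maketitle

\section*{Introduction}
Let $\varphi$ be an automorphism of finite order $d$ of a compact connected Riemann surface $\Sigma$ of genus $g$, with mapping torus $M_\varphi$ and quotient $\pi:\Sigma\to X$. F.~Lin \cite{Lin1} proved that if $X=\PP^1$ and $L$ is an invariant theta characteristic, then the eigenvalues of $\varphi$ on $H^0(L)$ determine the monopole Floer chain complex \cite{KM} of the corresponding spin$^c$ structure. In that case the reducible solutions form a circle. When $X$ has genus $h>0$ they form a torus of dimension $2h+1$, and the equations degenerate along Brill--Noether loci of $X$, which may be singular and vary with the complex structure. Here we compute the Floer complex with no assumption on $X$, on the spin$^c$ structure, or on the coefficients.

Let $\ell$ be the least common multiple of the ramification indices of $\pi$, and let $\zeta=e^{2\pi i/d}$. The computation uses two pieces of data.
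\begin{itemize}
\item The first is the ring $\Lambda=H^*(J;\Z)$ of the Jacobian $J$ of $X$, with its theta class $\theta$. We fix a symplectic basis $x_1,\dots,x_{2h}$ of $\pi_1(J)=H^1(X;\Z)$, with dual basis $\xi_i\in\Lambda$. Then $H^1(M_\varphi;\Z)$ has a basis $x_1,\dots,x_{2h},t$, where $t$ has degree $\ell$ on the regular Seifert fibres. A local system is a module over the group ring $\cG=\Z[H^1(M_\varphi;\Z)]$.
\item The second is a $\varphi$-invariant holomorphic line bundle $L$ on $\Sigma$ of any degree, with a lift $\tilde\varphi$ scaled so that $\tilde\varphi^d=1$. It defines a spin$^c$ structure $\spin_L$, which is torsion exactly when $\deg L=g-1$. For $j\in\Z$, let $m_j$ be the multiplicity of the eigenvalue $\zeta^j$ of $\tilde\varphi^*$ on $H^0(L)$ minus its multiplicity on $H^1(L)$. The sequence $m_j$ has period $\ell$.
\end{itemize}
All spin$^c$ structures not of the form $\spin_L$ have vanishing Floer homology (Lemma \ref{spinc}).

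Set $\sigma_0=0$ and $\sigma_j-\sigma_{j-1}=m_j$. In the ring $R=\Lambda[U,U^{-1}]$ define
\[
e_j=U^{\sigma_j}\exp(-j\theta/U),\qquad P_j=e_j\Lambda[U],\qquad A_j=P_{j-1}\cap P_j .
\]
The $e_j$ are units of $R$, because each $\theta^n/n!$ is an integral class. Writing $a[j]$ for an element of the $j$th summand, we form the two-step complex
\[
\sC=\Big(\ \sA=\bigoplus_{j\in\Z}A_j\ \xrightarrow{\ \partial\ }\ \sP=\bigoplus_{j\in\Z}P_j\ \Big),\qquad \partial(a[j])=a[j]-a[j-1],
\]
on which $t$ acts by $t(a[j])=(e_\ell a)[j+\ell]$. The classes $\xi_i$ and $U$ have degrees $-1$ and $-2$. The term $\sA$ is shifted up by one, and accordingly $\xi_i$ acts on it with a minus sign. For a local system $\Gamma$, put
\[
\sC(\Gamma)=\Big(\sC\otimes_{\Z[t^{\pm1}]}\Gamma,\ \ \partial\otimes1+\sum_i\xi_i\otimes(x_i-1)\Big),
\]
and define $(U^{-1}\sC)(\Gamma)$ and $(U^{-1}\sC/\sC)(\Gamma)$ in the same way.

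\begin{thm}\label{main}
For every $\varphi$ and $L$, the Floer chain complex $\widehat C_*(M_\varphi,\spin_L;\cG)$ is quasi-isomorphic over $\cG[U]$ to $\sC(\cG)$. For every local system $\Gamma$ there are isomorphisms of $\cG[U]$-modules, each up to an overall grading shift,
\begin{align*}
\HMf_*(M_\varphi,\spin_L;\Gamma)&\cong H_*\big(\sC(\Gamma)\big),\\
\HMb_*(M_\varphi,\spin_L;\Gamma)&\cong H_*\big((U^{-1}\sC)(\Gamma)\big),\\
\HMt_*(M_\varphi,\spin_L;\Gamma)&\cong H_*\big((U^{-1}\sC/\sC)(\Gamma)\big).
\end{align*}
\end{thm}

\begin{remark}
If $\spin_L$ is not torsion, the groups in the theorem are those defined with a balanced perturbation \cite[Section 30]{KM}, and $t$ has degree $-2\sigma_\ell\neq0$. By \cite[Section 31.1]{KM}, the third group is then the usual monopole Floer homology. In the torsion case we do not compute the absolute rational grading.
\end{remark}

\begin{remark}
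If $L$ is a theta characteristic, Serre duality recovers the action on $H^1(L)$ from the action on $H^0(L)$. So the eigenvalues on $H^0(L)$, together with $d$, $h$ and $\ell$, determine the Floer complex. For $h=0$ we have $P_j=U^{\sigma_j}\Z[U]$, and $U^{-1}\sC/\sC$ is a zigzag of towers as in \cite{Lin1}.
\end{remark}

\begin{remark}
The action of $H_1(M_\varphi)$ on the untwisted groups is the derivative of the twisted differential at the trivial character, so it is determined as well. In particular $\xi_i$ acts by multiplication.
\end{remark}

We state two numerical consequences. Put $k_j=m_j+h-1$, and let
\[
\sB_k=\sum_{i=0}^k\binom{2h}{i}(k-i+1)
\]
be the total Betti number of the symmetric product $\Sym^kX$. For $k<0$ this space is empty and $\sB_k=0$.

\begin{thm}\label{local}
Suppose $\deg L=g-1$, and let $\Gamma$ be the rank one local system over a field $\F$ given by a nontrivial character $\chi:H^1(M_\varphi;\Z)\to\F^\times$. Then
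\[
\dim_\F\HMt_*(M_\varphi,\spin_L;\Gamma)=
\begin{cases}
\sum_{j=1}^\ell\sB_{k_j}&\text{if $\chi$ is trivial on }H^1(X;\Z),\\[2pt]
\sum_{j=1}^\ell\binom{2h-2}{k_j}&\text{otherwise.}
\end{cases}
\]
In the second case $U$ acts as zero.
\end{thm}

\begin{thm}\label{reduced}
Suppose $\deg L=g-1$, and let $\Delta=\max_j\sigma_j-\min_j\sigma_j$. The reduced group $\mathit{HM}_*(M_\varphi,\spin_L;\Z)$ is free abelian of rank
\[
\sum_{j=1}^\ell\sB_{k_j}-(\Delta-1)\binom{2h+1}{h}-4^h .
\]
\end{thm}

For $h=0$ the dimension in Theorem \ref{local} is $h^0(L)$, as in \cite{Lin1}, and the rank in Theorem \ref{reduced} is $h^0(L)-\Delta$.

\subsection*{Concrete examples}
The Chevalley--Weil formula \eqref{CW} gives the $m_j$ in terms of ramification data, so the results are effective for automorphisms of every order. When $X=\PP^1$ the Floer homology is a direct sum of two towers and the reduced group \cite{Lin1}. Over the integers, such a splitting already fails for elliptic quotients.

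\begin{prop}\label{elliptic}
For every $\ell\geq2$ there are an automorphism of order $\ell$ with $h=1$ and a torsion spin$^c$ structure for which
\[
\HMf_*(M_\varphi,\spin_L;\Z)\cong\Z[U]^{6}\oplus\Z[U]/(\ell U)\oplus(\Z[U]/U)^{\ell-2}.
\]
The reduced group is not a direct summand of this module.
\end{prop}

\subsection*{Relation with earlier work}
The closest results for $h>0$ come from Heegaard Floer surgery formulas. Ozsv\'ath and Szab\'o \cite{OS2} treated Seifert spaces of nonzero degree, whereas $M_\varphi$ has degree zero. Fink \cite{Fin} described the totally twisted group $\underline{\mathit{HF}}^+(M_\varphi)$ up to an extension problem and certain subgroups that he leaves undetermined. He does not compute the untwisted groups.

More is known for $S^1\times\Sigma$. The non-torsion spin$^c$ structures are treated in \cite{MW,OS1}. In the torsion one, Jabuka and Mark \cite{JM} computed $\mathit{HF}^+$ over $\mathbb{C}$ and its reduced part as an abelian group, and left the action of $H_1$ open. Faulkner Valiente and Miller Eismeier \cite{FM} computed $\mathit{HF}^\infty$ over $\Z$. Lin \cite{Lin2} obtained the rational groups for $g=2,3$ directly from the Seiberg--Witten equations.

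The shape of $\sC$ is modelled on the mapping cones of \cite{OS2,Fin}, but our proof uses no Heegaard Floer theory. As in \cite{KM,Lin1}, we perturb by a function on the torus of reducibles. We then allow irreducible solutions to appear; as in \cite{MOY,MW}, they are vortices and form symmetric products. The main point is that trajectories between vortices and reducibles need not be counted. Their contribution is forced by comparing the index bundle of the Dirac family with Macdonald's computation of $H^*(\Sym^kX)$.

\subsection*{Structure of the paper}
Section \ref{prelim} collects the facts we need about line bundles and symmetric products. Section \ref{SW} solves the perturbed equations and filters the Floer complex by energy. Section \ref{chain} proves Theorem \ref{main}, and Section \ref{comp} derives the remaining statements.

\section{Preliminaries}\label{prelim}

\subsection{Line bundles and spin$^c$ structures}
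We write
\[
M_\varphi=(\R\times\Sigma)/\,(\tau+2\pi/d,x)\sim(\tau,\varphi x).
\]
The spinor bundle of $\spin_L$ is the mapping torus of $L\oplus(L\otimes K_\Sigma^{-1})$.

Let $L_j$ be the $\zeta^j$-eigensheaf of $\pi_*L$. It is a line bundle on $X$, and $H^i(X,L_j)$ is the $\zeta^j$-eigenspace of $H^i(\Sigma,L)$. Hence $\deg L_j=k_j$ by Riemann--Roch. Let $y\in X$ be a branch point of index $a_y$. Suppose that pull-back by $\tilde\varphi^{d/a_y}$ acts by $\mu_y$ on the fibre of $L$ at a point over $y$, and by $\omega_y$ on the fibre of $K_\Sigma$. Define $0\le r_y(j)<a_y$ by $\mu_y\omega_y^{r_y(j)}=\zeta^{jd/a_y}$. The map $\pi^*L_j\to L$ vanishes to order $r_y(j)$ over $y$, so
\begin{equation}\label{CW}
k_j=\frac{\deg L}{d}-\sum_y\frac{r_y(j)}{a_y}.
\end{equation}
Thus $m_j$ has period $\ell$. Since $\sum_{j=1}^dm_j=\deg L+1-g$, the structure $\spin_L$ is torsion exactly when $\sigma_\ell=0$.

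\begin{lemma}\label{spinc}
Evaluation on a regular fibre maps $H^1(M_\varphi;\Z)$ onto $\ell\Z$ with kernel $H^1(X;\Z)$. A spin$^c$ structure that is not of the form $\spin_L$ has vanishing Floer homology.
\end{lemma}
\begin{proof}
Up to homotopy, $M_\varphi$ is a circle bundle over the Borel construction of the $\Z/d$-action on $\Sigma$. Its Euler class is the equivariant line bundle defined by a faithful character. Equivariant line bundles are classified by their degree and isotropy characters, so this class has order $\ell$. The first equivariant cohomology group is $H^1(X;\Z)$, and the Gysin sequence gives the first claim.

The same sequence shows that a line bundle on $M_\varphi$ comes from an equivariant one exactly when its Chern class vanishes on all vertical tori. Equivariant line bundles admit invariant holomorphic structures. So for any other spin$^c$ structure $c_1$ is nonzero on an embedded torus, and the adjunction inequality \cite[Section 40.1]{KM} applies.
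\end{proof}

\subsection{Symmetric products}
The Abel--Jacobi map makes $H^*(\Sym^kX)$ a $\Lambda[U]$-algebra, where $U$ is the class of the divisor $y_0+\Sym^{k-1}X$ for a base point $y_0\in X$. Macdonald \cite{Mac} proved that $H^*(\Sym^kX;\Z)$ is a quotient of $\Lambda[U]$, and is free abelian with basis the monomials $\xi_IU^n$, $|I|+n\le k$.

\begin{lemma}\label{mac}
Multiplication by $e_{j-1}$ induces an isomorphism $H^*(\Sym^{k_j}X;\Z)\cong P_{j-1}/A_j$. For any field $\F$, the intersection of $P_{j-1}\otimes\F$ and $P_j\otimes\F$ is $A_j\otimes\F$.
\end{lemma}
\begin{proof}
Let $k=k_j$ and $E=e_{j-1}/e_j=U^{h-1-k}\exp(\theta/U)$. If $k<0$ then $E\in\Lambda[U]$ and both sides vanish. Otherwise, by Poincar\'e's formula \cite[Chapter I]{ACGH}, the class $U^n$ pushes forward to $\theta^i/i!$ on $J$, where $i=n-k+h$, and to zero if $i<0$. Hence
\[
\int_{\Sym^kX}u=\int_J\operatorname{Res}_{U=0}(uE)\qquad\text{for }u\in\Lambda[U].
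\]
By Macdonald's theorem and Poincar\'e duality, $u$ vanishes on $\Sym^kX$ if and only if $\int_J\operatorname{Res}(uu'E)=0$ for all $u'\in\Lambda[U]$. This says that $uE\in\Lambda[U]$, that is, $e_{j-1}u\in P_j$. The same argument works over $\F$, and comparing the two gives the second claim.
\end{proof}

Since $P_{j-1}/A_j$ is free abelian, it has projective dimension at most one over $\Z[U]$. So $A_j$ is a projective $\Z[U]$-module.

Let $\cR=\Z[H^1(X;\Z)]$, so that $\cG=\cR[t^{\pm1}]$. We regard chain complexes with an operator $U$ as differential graded (dg) modules, and write $\simeq$ for isomorphism in the derived category. A chain map that commutes with $U$ up to a given homotopy defines a morphism in this category.

For a graded $\Lambda[U]$-module $N$, let $\cK(N)$ be $N\otimes\cR$ with differential $\sum_i\xi_i\otimes(x_i-1)$. The functor $\cK$ is exact. For a dg $\cR[U]$-module $\cN$, let
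\[
\cH(\cN)=H_*(\cN\otimes^{\mathbf L}_{\cR}\Z)
\]
be its untwisted homology. This is a module over $\operatorname{Ext}_\cR(\Z,\Z)[U]=\Lambda[U]$, and $\cH(\cK(N))=N$. For the chains of a space over $J$, the action of $\Lambda$ is the cap product.

\begin{lemma}\label{cells}
There is an equivalence $C_*(\Sym^kX;\cR)\simeq\cK(H_*(\Sym^kX;\Z))$ of dg $\cR[U]$-modules.
\end{lemma}
\begin{proof}
We use the cell complex of Kallel--Salvatore \cite{KS}, lifted to the abelian cover as in B\"okstedt--Rom\~ao \cite{BR}. Present $X$ as the standard polygon, with edges $c_i$ representing the $x_i$ and with $y_0$ inside the face. Stratify $\Sym^kX$ by the number of points in each open cell. A stratum with two or more points on some edge is a half-space, so it has no Borel--Moore homology. The other strata are open cells $c_I\gamma_n$ with $|I|+n\le k$, where $\gamma_n$ stands for $n$ points in the face. Let $W$ be their integral span. Filtering by dimension shows that $W\otimes\cR$ computes the chains.

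Addition of divisors makes the union of these complexes a dg algebra, exterior on the $c_i$, with $\gamma_1^n=n!\,\gamma_n$. Intersecting with $y_0+\Sym^{k-1}X$ shows that $U$ acts by $c_I\gamma_n\mapsto c_I\gamma_{n-1}$. Let $\iota$ be the derivation with $\iota c_i=x_i-1$ and $\iota\gamma_n=0$, and let $\Theta=\sum_ic_{2i-1}c_{2i}$. The boundary of the face is $\iota\Theta$. By the Leibniz rule, the differential is
\[
\iota+(\iota\Theta)U=\exp(-\Theta U)\circ\iota\circ\exp(\Theta U).
\]
So the complex is isomorphic to $(N\otimes\cR,\iota)$, where $N=\exp(\Theta U)W$. The elements $x_i-1$ are linearly independent, so $N$ is closed under contraction with each $\xi_i$. The complex is therefore $\cK(N)$, and applying $\cH$ identifies $N$.
\end{proof}

For $k\geq1$ we have $H_1(\Sym^kX)=H_1(J)$. So for any local system $\mathfrak o$ with fibre $\Z$, the homology with coefficients in $\mathfrak o\otimes\F$ is computed by a complex with $\sB_k$ generators. Thus
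\begin{equation}\label{bound}
\dim H_*(\Sym^kX;\mathfrak o\otimes\F)\le\sB_k .
\end{equation}
For $\F=\Q$, equality forces $\mathfrak o$ to be trivial, since otherwise $H_0$ vanishes.

\begin{lemma}\label{rigid}
Let $\cN$ be a dg $\cR[U]$-module.
\begin{enumerate}
\item If $H_*(\cN)\cong\Z[U]$ with trivial action of the $x_i$, then $\cN\simeq\cK(\Lambda[U])$ up to a shift.
\item A morphism $\cK(\Lambda[U])\to\cN$ is determined by its effect on $\cH$.
\item The same holds for a morphism $\cK(N)\to\cK(N')$, if $N$ is projective over $\Z[U]$ and $N'$ is free over $\Lambda[U]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The complex $\cK(\Lambda)$ is the Koszul resolution of $\Z$ over $\cR$, and so is its dual.

(1) Truncation in the top degree gives a morphism $\Z\to\cN$ over $\cR$. Its $U$-linear extension is a quasi-isomorphism.

(2) The group of morphisms is the homology of $\cK(\Lambda)^\vee\otimes_\cR\cN$, which is $\cH(\cN)$. A morphism corresponds to the image of $1\in\Lambda[U]$.

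(3) The target is equivalent to a free $\Z[U]$-module $N''$ with trivial action of the $x_i$. By adjunction, a morphism to it is a morphism $N\to N''$ in the derived category of $\Z[U]$. As $N$ is projective, this is determined by the induced map on homology, which factors through the map on $\cH$.
\end{proof}

\section{The Seiberg--Witten equations on $M_\varphi$}\label{SW}

\subsection{The critical points}
Give $\Sigma$ an invariant metric of constant curvature and $M_\varphi$ the locally product metric. Let $B_0$ be the spin$^c$ connection induced by an invariant Chern connection of constant curvature on $L$. Write $B=B_0+b$ and $\Psi=(\alpha,\beta)$. The Chern--Simons--Dirac functional, with the balanced perturbation if $\spin_L$ is not torsion, is the gauge-invariant function
\[
\cL(b,\Psi)=-\frac12\int b\wedge db+\frac12\int\langle D_B\Psi,\Psi\rangle .
\]

Write the harmonic part of $b$ as $-i\lambda\,d\tau+a$, with $a$ pulled back from $X$. By Lemma \ref{spinc}, the torus $\mathbb T$ of reducible solutions is the quotient of $\R\times J$ by $t$, which we take to increase $\lambda$ by $\ell$. We work on the corresponding infinite cyclic cover of the configuration space, and keep track of $t$.

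At $(\lambda,a)$ the Dirac operator preserves the Fourier modes $e^{ij\tau}\psi$, where $\tilde\varphi^*\psi=\zeta^j\psi$. On the $j$th mode it is
\begin{equation}\label{dirac}
\begin{pmatrix}\lambda-j&\sqrt2\,\bar\partial_a^*\\ \sqrt2\,\bar\partial_a&j-\lambda\end{pmatrix}.
\end{equation}
Its square is at least $(\lambda-j)^2$, so the Dirac operator is invertible for $\lambda\notin\Z$. We perturb $\cL$ by a cylinder function:
\[
\cL_f=\cL+f(\lambda),\qquad f(\lambda)=-\sin2\pi\lambda .
\]

\begin{lemma}\label{crit}
The critical set of $\cL_f$ consists of the following pieces, for $j\in\Z$:
\begin{itemize}
\item a torus of reducibles $J_j^+=\{j-\frac14\}\times J$, at level $1$;
\item a torus of reducibles $J_j^-=\{j+\frac14\}\times J$, at level $-1$;
\item a Morse--Bott manifold of irreducibles $Z_j\cong\Sym^{k_j}X$, at level $0$.
\end{itemize}
The projection $Z_j\to J$ is the Abel--Jacobi map, up to translation.
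\end{lemma}
\begin{proof}
Reducible critical points satisfy $db=0$ and $f'(\lambda)=0$, which gives the tori.

For irreducibles we use the familiar argument of \cite{MOY}. Write $D_B=\rho(d\tau)\nabla_\tau+D^\Sigma$. The anticommutator of the two terms is $-\rho((*db)^\Sigma)$, where the superscript denotes the component along $\Sigma$. Put $q=\rho^{-1}(\Psi\Psi^*)_0$. Then $\langle\rho(c)\Psi,\Psi\rangle=2\langle c,q\rangle$ for imaginary $1$-forms $c$, and $|q^\Sigma|=|\alpha||\beta|$. The cross terms in $\|D_B\Psi\|^2$ and $\|(*db+q)^\Sigma\|^2$ therefore cancel. So for every configuration
\begin{equation}\label{squares}
\|\grad\cL_f\|^2=\|\nabla_\tau\Psi\|^2+\|D^\Sigma\Psi\|^2+\|(*db)^\Sigma\|^2+\|\alpha\otimes\bar\beta\|^2+\|Y\|^2,
\end{equation}
where $Y$ is the $d\tau$ component of $\grad\cL_f$.

At a critical point all five terms vanish. Since $(*db)^\Sigma=0$, the form $db$ is invariant under translation in $\tau$. Averaging, we find a gauge in which $b=-i\lambda\,d\tau+a$, where $a$ is a $\varphi$-invariant $1$-form on $\Sigma$. If $\Psi\neq0$, then $\nabla_\tau\Psi=0$ forces $\lambda=j\in\Z$ and puts $\Psi$ in the $j$th mode. By unique continuation, $\alpha$ or $\beta$ vanishes identically. Criticality in the direction $\lambda$ gives $\|\alpha\|^2-\|\beta\|^2=-2f'(j)>0$, so $\beta=0$. What remains is the vortex equation
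\[
\bar\partial_a\alpha=0,\qquad i*_\Sigma da+\tfrac12|\alpha|^2=c_0,
\]
for a constant $c_0>0$.

The vortex moduli space on $\Sigma$ is cut out transversely. Its points correspond to holomorphic structures with a nonzero holomorphic section, modulo complex gauge transformations \cite{Bra}. By uniqueness, this correspondence is equivariant. So our solutions correspond to nonzero sections of the twists of $L_j$ by points of $J$, up to scale, that is, to $\Sym^{k_j}X$. Both terms of $\cL$ vanish at all the critical points found, so the levels are the values of $f$.

Finally, expand \eqref{squares} to second order at a vortex. An element $(\dot b,\dot\alpha,\dot\beta)$ of the kernel of the Hessian solves the linearization of each of the five equations. The fourth gives $\dot\beta=0$. The third gives $\dot b=-i\dot\lambda\,d\tau+\dot a$, after an infinitesimal gauge transformation. The first reads $\nabla_\tau\dot\alpha=i\dot\lambda\alpha$, and pairing with $\alpha$ gives $\dot\lambda=0$ and $\nabla_\tau\dot\alpha=0$. The other two are the linearized vortex equations. Hence the kernel is $TZ_j$ modulo gauge.
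\end{proof}

\subsection{The energy filtration}
Choose a cylinder function $G$ with two properties. Its restriction to each $Z_j$ is Morse--Smale. Near the reducible locus it is pulled back from a function on $\mathbb T$, which near each $J^\pm_j$ is a Morse--Smale function of $a$ alone. Such a $G$ exists because cylinder functions give embeddings of compact submanifolds \cite[Section 11.2]{KM}.

We use $\cL_f+\epsilon G$ for small $\epsilon>0$, and add a much smaller perturbation to achieve regularity. As in \cite[Section 35.1]{KM}, we take the latter to be pulled back from $\mathbb T$ along the reducible locus, and to vanish there near the $J_j^\pm$.

Recall that $\widehat C=C^o\oplus C^u$, $\check C=C^o\oplus C^s$ and $\bar C=C^s\oplus C^u$. They are generated by irreducible, boundary-unstable and boundary-stable critical points in the blow-up. We take coefficients in $\cG$. The class $U$ is the Chern class of the line bundle obtained by evaluating spinors at a point over $y_0$. It restricts to the hyperplane class on projective spaces of spinors, and to the class $U$ of Section \ref{prelim} on $Z_j$. It acts by counting trajectories that lie in the zero set of a generic section at time zero.

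The differentials, the operators $U$, the map $p:\widehat C\to\bar C$ and the homotopy between $pU$ and $Up$ all count possibly broken trajectories \cite[Sections 22.1 and 25.3]{KM}. So they respect the filtration by the three levels in Lemma \ref{crit}. We denote the graded pieces by
\[
\widehat C^-,\ \widehat C^0,\ \widehat C^+\qquad\text{and}\qquad \bar C^-,\ \bar C^+ ,
\]
where the pieces marked $-$ are subcomplexes.

A trajectory with both ends at the same level has energy $O(\epsilon)$. By compactness, for small $\epsilon$ it stays uniformly close to a single component of the critical set of $\cL_f$. Each graded piece is therefore a direct sum over $j\in\Z$ of dg $\cR[U]$-modules, such as $\widehat C^0=\bigoplus_j\widehat C^0_j$, and $t$ sends $j$ to $j+\ell$.

\begin{lemma}\label{tori}
For small $\epsilon$, no irreducible critical point or trajectory stays near $J_j^\pm$. No reducible trajectory over $J_j^\pm$ goes from a boundary-unstable to a boundary-stable point. Hence $p$ identifies $\widehat C_j^\pm$ with the submodule of $\bar C_j^\pm$ spanned by the negative eigenvalues, up to the usual signs and shift.
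\end{lemma}
\begin{proof}
Otherwise there are such trajectories, possibly constant, for a sequence $\epsilon_n\to0$. Each carries a nonzero bounded spinor $\Psi_n$ on $\R\times M_\varphi$. In the reducible case this is the solution of the linear Dirac equation, which decays at both ends. Gauge invariance makes the spinor component of the perturbation vanish when $\Psi=0$. So on every unit time interval,
\[
\|(\partial_s+D_{B_n(s)})\Psi_n\|_{L^2}=o(1)\|\Psi_n\|_{L^2}.
\]
Rescale and translate so that the supremum of the $L^2$ norms of $\Psi_n$ on unit intervals is $1$, and is almost attained on $[0,1]$. Modulo gauge, a subsequence of the $B_n$ converges on compact sets to a constant $B\in J_j^\pm$. Elliptic estimates give a nonzero bounded solution of $(\partial_s+D_B)\Psi=0$. This is impossible, because $D_B$ is invertible.
\end{proof}

\subsection{Trajectories near the vortices}
The next lemma is the usual adiabatic description of Floer theory near a Morse--Bott manifold; compare \cite{Poz} in the Lagrangian setting.

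\begin{lemma}\label{MB}
For small $\epsilon$ there is a local system $\mathfrak o_j$ on $Z_j$ with fibre $\Z$ such that, up to a shift, $\widehat C_j^0\simeq C_*(Z_j;\cR\otimes\mathfrak o_j)$ as dg $\cR[U]$-modules.
\end{lemma}
\begin{proof}
Write $Z=Z_j$ and fix a large Sobolev index $r$. For $z\in Z$, let $\mathcal V_z$ be the space of $L^2_r$ tangent vectors that are $L^2$-orthogonal to the gauge orbit and to $Z$. The Hessian restricts to an unbounded self-adjoint operator $H_z$ on $\mathcal V_z$, which is invertible by Lemma \ref{crit}. Its covariant derivatives in $z$ are bounded operators.

Modulo gauge, a configuration near $Z$ is uniquely $z+v$ with $v\in\mathcal V_z$ small. Project the flow equation of $\cL_f+\epsilon G$ to the gauge orbit, to $T_zZ$ and to $\mathcal V_z$. The first projection determines the temporal component of the connection. The other two read
\begin{align*}
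\dot z&=-\epsilon\grad(G|_Z)+O(\|v\|^2+\epsilon\|v\|),\\
\nabla_sv+H_zv&=-\epsilon\,\nu(z)+O(\|v\|^2+\epsilon\|v\|),
\end{align*}
where $\nu$ is the normal component of $\grad G$. The remainders are smooth in $(z,v,\epsilon)$ and lose no derivatives, because the nonlinear terms of the equations are algebraic and the perturbations are tame.

For constant $z$, the operator $\nabla_s+H_z$ is inverted on bounded continuous paths by convolution with an exponentially decaying kernel. Freezing coefficients gives a uniformly bounded inverse along every sufficiently slow path $z(s)$. Our trajectories have $v$ uniformly small, so the second equation gives $\sup\|v\|=O(\epsilon)$. Put $v=\epsilon w$ and $s'=\epsilon s$. Then
\[
z'=-\grad(G|_Z)+O(\epsilon),\qquad \epsilon\nabla_{s'}w+H_zw=-\nu(z)+O(\epsilon).
\]
For a path $z$ of bounded speed, the contraction principle solves the second equation uniquely for $w$ in a fixed large ball. The solution is a $C^1$ function of $z$, with derivative bounded independently of $\epsilon$. Substituting it, we obtain
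\begin{equation}\label{slow}
z'+\grad(G|_Z)=\epsilon\,\Phi_\epsilon[z].
\end{equation}
Here $\Phi_\epsilon$ is a translation-equivariant map from $C^1$ paths to bounded continuous vector fields along them, and is bounded in $C^1$ uniformly in $\epsilon$.

Along a solution of \eqref{slow}, $G$ decreases at a definite rate outside small neighbourhoods of its critical points. So as $\epsilon\to0$, solutions subconverge to broken Morse trajectories. By the Morse--Smale condition, the limit is constant if the index difference is at most zero. It is unbroken if the difference is one, or if it is two and we impose the generic condition defining $U$. In these cases the convergence is uniform, after a translation when the difference is one.

The linearized Morse equation is Fredholm and surjective in the spaces above. By the implicit function theorem, each such Morse trajectory has exactly one solution of \eqref{slow} nearby, modulo translation or subject to the condition defining $U$. That solution is regular and lies in the same homotopy class. These finitely many regular solutions are unaffected by the final, much smaller perturbation.

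The linearization of the rescaled system is triangular up to $O(\epsilon)$. So it is homotopic, through surjective operators, to the direct sum of the Morse operator and the invertible operator $\epsilon\nabla_{s'}+H_z$. Hence relative gradings agree with the Morse ones. Signs agree up to parallel transport in the double cover of $Z$ formed by the orientation sets \cite[Section 20]{KM} of the invertible operators $H_z\oplus1_{T_zZ}$. This double cover defines $\mathfrak o_j$. We have identified $\widehat C^0_j$ with the Morse complex of $G|_Z$ with coefficients in $\cR\otimes\mathfrak o_j$, and $U$ with the Morse-theoretic cap product.
\end{proof}

\section{The Floer chain complex}\label{chain}

\subsection{The reducible part}
With our perturbation, $\bar C$ is the coupled Morse complex of the Dirac family on $\mathbb T$ \cite[Sections 33 and 35.1]{KM}. Its generators are pairs consisting of a critical point on $\mathbb T$ and an eigenvalue. Its trajectories are Morse trajectories together with a solution, up to scale, of $(\nabla_s+D)\psi=0$. A homotopy of the family and of the connection $\nabla$ induces a chain homotopy equivalence that commutes with $U$ up to homotopy. This equivalence counts solutions over the same Morse trajectories.

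\begin{prop}\label{red}
For small $\epsilon$ there are identifications $\cH(\bar C_j^\pm)=R$ with the following properties.
\begin{enumerate}
\item $\widehat C_j^+\simeq\cK(P_{j-1})$ and $\widehat C_j^-\simeq\cK(P_j)$, and $p$ induces the inclusions of $P_{j-1}$ and $P_j$ in $R$.
\item $t$ acts by $a[j]\mapsto(e_\ell a)[j+\ell]$.
\item The connecting map $\cH(\bar C^+)\to\cH(\bar C^-)$ is $a[j]\mapsto a[j]-a[j-1]$.
\end{enumerate}
\end{prop}
\begin{proof}
Filter $\widehat C_j^\pm$ by the Morse index on $J$. There is no spectral flow on $J_j^\pm$. So the first page is the Morse complex of $J$ with coefficients in $\cR$, tensored with $\Z[U]$, and the homology is $\Z[U]$. Likewise $\bar C_j^\pm$ has homology $\Z[U^{\pm1}]$, and $p$ is localization at $U$. By Lemma \ref{rigid}(1), $\widehat C_j^\pm\simeq\cK(\Lambda[U])$.

Thus $\cH(\widehat C_j^\pm)$ is free over $\Lambda[U]$ on a class $\mathbf 1_j^\pm$ of top degree, and $\cH(\bar C_j^\pm)=R\cdot\mathbf 1_j^\pm$. We fix the sign of $\mathbf 1_j^\pm$ using complex orientations and, at the maxima, the direction of increasing $\lambda$. These choices are $t$-invariant. Identify $\mathbf 1_j^+$ with $e_{j-1}$ and $\mathbf 1_j^-$ with $e_j$. Then (1) and (2) hold, and (3) amounts to
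\begin{equation}\label{conn}
\mathbf 1_j^+\longmapsto U^{-m_j}\exp(\theta/U)\,\mathbf 1_j^--\mathbf 1_{j-1}^- .
\end{equation}

All Morse trajectories leaving $J_j^+$ stay in $Q=[j-\frac34,j+\frac14]\times J$. We deform the Dirac family over $Q$, keeping it invertible for $\lambda\neq j$. First undo the final small perturbation. Next deform $\bar\partial_a$ on the $j$th mode by finite rank operators, until its kernel and cokernel are vector bundles $V^0$ and $V^1$ over $J$. By \eqref{dirac}, the family becomes
\[
(\lambda-j)1_{V^0}\ \oplus\ (j-\lambda)1_{V^1}\ \oplus\ D',
\]
where $D'$ is invertible on all of $Q$. We deform $D'$ to its value at $\lambda=j$.

Choose subbundles $W^\pm$ of large finite rank in the positive and negative spectral bundles of $D'$. Remove the terms of $D'$ that couple $W^\pm$ to their orthogonal complements in these spectral bundles, and add a large constant $\pm\mu$ on the complements. Both steps preserve invertibility. Finally, deform the connection so that it preserves each summand of
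\[
V=W^-\oplus V^0\oplus V^1\oplus W^+ .
\]

The homotopy is fixed before $\epsilon$ is chosen, and we traverse it slowly. Over the three critical tori in $Q$ the family then varies slowly through invertible operators, so $(\nabla_s+D)\psi=0$ has no nonzero bounded solution there. Hence the continuation maps preserve the subcomplexes spanned by negative eigenvalues. They are isomorphisms on the first page of the index filtration, so they preserve the classes $\mathbf 1$.

Only a bounded range of degrees is needed for \eqref{conn}. If $W^\pm$ have large enough rank, all generators in this range come from $V$. If $\mu$ is large, a solution joining two of them has no component orthogonal to $V$, since such a component would grow too fast at one end. So in this range the complex is the Morse complex of a flow on the projective bundle
\[
[j-\tfrac34,j+\tfrac14]\times\PP(V)\longrightarrow Q,
\]
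and $\Lambda[U]$ acts by cap product.

Over each critical torus, $\mathbf 1$ is the fundamental class of the projectivized negative subbundle. That subbundle is $W^-\oplus V^0$ over $J_{j-1}^-$ and $J_j^+$, and $W^-\oplus V^1$ over $J_j^-$. The connecting map is the boundary map of the interval. It sends $\mathbf 1_j^+$ to the class $[\PP(W^-\oplus V^0)]$ at the right end, minus $\mathbf 1^-_{j-1}$.

Let $e(V^i)\in\Lambda[U]$ be the Euler class of $V^i\otimes\mathcal O(1)$, which is a unit of $R$. The submanifold $\PP(W^-)$ of $\PP(W^-\oplus V^i)$ is the zero set of the tautological section of this bundle. Hence
\[
e(V^0)\,[\PP(W^-\oplus V^0)]=[\PP(W^-)]=e(V^1)\,\mathbf 1_j^- .
\]
Now $V^0-V^1$ is the index bundle of $L_j$ twisted by the Poincar\'e bundle normalized at $y_0$. It has rank $m_j$ and total Chern class $\exp(-\theta)$ \cite[Chapter VII]{ACGH}. So $e(V^0)/e(V^1)=U^{m_j}\exp(-\theta/U)$, which proves \eqref{conn}.
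\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\widehat C^{\geq0}=\widehat C/\widehat C^-$, which is an extension of $\widehat C^+$ by $\widehat C^0$. Its connecting map is a $\Lambda[U][t^{\pm1}]$-linear map
\[
\delta:\ \sP^+=\bigoplus_jP_{j-1}[j]=\cH(\widehat C^+)\longrightarrow\cH(\widehat C^0).
\]
Note that $\sA\subset\sP^+$. Put $n=\sum_{j=1}^\ell\sB_{k_j}$. By Lemma \ref{mac}, $\sP^+/\sA$ is free of rank $n$ over $\Z[t^{\pm1}]$.

\smallskip
\emph{Step 1: the kernel of $\delta$ lies in $\sA$.}
Let $a=\sum a_j[j]\in\ker\delta$, and lift it to $\cH(\widehat C^{\geq0})$. The boundary of the lift lies in $\cH(\widehat C^-)=\sP$. The map $p$ is filtered and there are no reducibles at level $0$. So by Proposition \ref{red}, this boundary is
\begin{equation}\label{bdry}
\sum_j(a_j-a_{j+1})[j].
\end{equation}
Thus $a_j-a_{j+1}\in P_j$. Since $a_{j+1}\in P_j$, we get $a_j\in P_j$, and hence $a_j\in A_j$.

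The same argument applies with coefficients in any field $\F$ on which the $x_i$ act trivially and $t$ acts by a unit. By the second part of Lemma \ref{mac}, the corresponding connecting map $\delta_\F$ has kernel contained in $\sA\otimes_{\Z[t^{\pm1}]}\F$. So $\delta_\F$ has rank at least $n$.

\smallskip
\emph{Step 2: $\delta$ is onto, with kernel $\sA$.}
By Lemma \ref{MB} and \eqref{bound}, the target of $\delta_\F$ has dimension at most $n$. So it has dimension exactly $n$, and $\delta_\F$ is onto. Taking $\F=\Q$ shows that every $\mathfrak o_j$ is trivial. By Lemma \ref{cells},
\begin{equation}\label{middle}
\widehat C^0\simeq\cK(\cH(\widehat C^0)),
\end{equation}
and $\cH(\widehat C^0)$ is free of rank $n$ over $\Z[t^{\pm1}]$. The map $\delta$ is onto over every residue field of this ring, so it is onto. The surjection $\sP^+/\ker\delta\to\sP^+/\sA$ is then a map between free modules of the same finite rank, and hence an isomorphism.

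\smallskip
\emph{Step 3: the chain complex.}
The three graded pieces are induced from $\cR[U]$ to $\cG[U]$. So by adjunction, Lemma \ref{rigid} applies to morphisms over $\cG[U]$ as well. By Lemma \ref{rigid}(2) and \eqref{middle}, the connecting morphism from $\widehat C^+\simeq\cK(\sP^+)$ to $\widehat C^0$ is $\cK(\delta)$. As $\cK$ is exact, Step 2 gives $\widehat C^{\geq0}\simeq\cK(\sA)$, compatibly with the map to $\widehat C^+$.

The remaining connecting morphism goes from $\cK(\sA)$ to $\widehat C^-\simeq\cK(\sP)$. By \eqref{bdry} it induces $\partial$ on $\cH$. The $A_j$ are projective over $\Z[U]$, so it equals $\cK(\partial)$ by Lemma \ref{rigid}(3). Therefore $\widehat C\simeq\sC(\cG)$.

\smallskip
\emph{Step 4: the other flavours and coefficients.}
The formulas of \cite[Sections 22.1 and 25.3]{KM} exhibit $\check C$, together with its operator $U$, as the result of cancelling the two copies of $C^u$ in the mapping cone of $p$. The operator $U$ is invertible on the homology of $\bar C$ and locally nilpotent on that of $\check C$, because this holds for each graded piece. So $p$ is localization at $U$, and
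\[
\bar C\simeq(U^{-1}\sC)(\cG),\qquad\check C\simeq(U^{-1}\sC/\sC)(\cG).
\]
All these complexes consist of free $\cG$-modules, and $\cG$ has finite global dimension. So the equivalences persist after tensoring with any $\Gamma$. \qed

\section{Computations}\label{comp}
From now on $\deg L=g-1$, so $\sigma_\ell=0$ and $e_\ell=\exp(-\ell\theta/U)$. Let $\Pi$ denote the Poincar\'e series in a variable $q$, with $\xi_i$ of weight $1$ and $U$ of weight $2$. Suppose the $x_i$ act trivially on a rank one local system $\Gamma$ over a field. Then $\sC(\Gamma)$ has only the differential $\partial$, and Lemma \ref{mac} gives
\begin{equation}\label{series}
\Pi(\coker\partial)-\Pi(\ker\partial)=\sum_{j=1}^\ell q^{2\sigma_{j-1}}\,\Pi\big(H^*(\Sym^{k_j}X)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{local}]
Suppose first that $\chi(x_i)=1$ for all $i$. After inverting $U$, the complex reduces to multiplication by $1-\chi(t)^{-1}e_\ell$ on $R\otimes\F$. This is invertible, since $e_\ell$ is unipotent and $\chi(t)\neq1$. So $\HMb$ vanishes, $\HMt\cong\HMf$, and $\partial$ is injective. Setting $q=1$ in \eqref{series} gives the dimension.

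Otherwise the class $\xi=\sum_i(\chi(x_i)-1)\xi_i$ is nonzero, and multiplication by $\xi$ is exact on $P_j\otimes\F$ and on $R\otimes\F$. Again $\HMt\cong\HMf$. By Lemma \ref{mac}, $\sC(\Gamma)$ is equivalent over $\F[U]$ to the direct sum of the complexes $(H^*(\Sym^{k_j}X;\F),\xi)$ for $1\le j\le\ell$, with suitable shifts. The $j$th complex agrees with $\Lambda[U]\otimes\F$ in degrees at most $k_j$, so it is exact below degree $k_j$. By Poincar\'e duality it is also exact above that degree. Hence $U$ acts as zero on its homology, which has dimension $|\chi(\Sym^{k_j}X)|=\binom{2h-2}{k_j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduced}]
With integer coefficients, $\HMf_*=\ker\partial\oplus\coker\partial$, and the reduced group is its $U$-torsion submodule. We view elements of $\sC(\Z)$ as sequences satisfying $a_{j+\ell}=e_\ell a_j$, so that $(\partial a)_j=a_j-a_{j+1}$. Let $\sigma_+$ and $\sigma_-$ be the maximum and minimum of the $\sigma_j$.

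An element of $\ker\partial$ is a constant sequence $c\in\bigcap_jP_j$ with $e_\ell c=c$. As $R$ is torsion-free, the last condition is equivalent to $\theta c=0$. In that case $e_j^{-1}c=U^{-\sigma_j}c$. So if $\Lambda_0\subset\Lambda$ is the kernel of multiplication by $\theta$, then
\begin{equation}\label{kernel}
\ker\partial=U^{\sigma_+}\Lambda_0[U].
\end{equation}
In particular the reduced group lies in $\coker\partial$.

If the reduced group has additive torsion, it contains a nonzero class $[u]$ killed by $U$ and by a prime $r$. Write $ru=\partial a$ and $Uu=\partial a'$. Then $Ua-ra'\in\ker\partial$. So modulo $r$ the sequence $a$ is a constant $c\in\Lambda_0[U^{\pm1}]\otimes\F_r$, which lies in every $P_j\otimes\F_r$. Since $\Lambda_0$ is a direct summand of $\Lambda$, it follows that $c\in U^{\sigma_+}\Lambda_0[U]\otimes\F_r$. By \eqref{kernel} and Lemma \ref{mac}, $a$ is the sum of an element of $\ker\partial$ and a multiple of $r$. Then $[u]=0$, a contradiction.

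To find the rank we work over $\Q$. The localization of $\coker\partial$ is $R/(1-e_\ell)R=R/\theta R$, and the image of $\coker\partial$ in it is $U^{\sigma_-}(\Lambda/\theta\Lambda)[U]$. By the hard Lefschetz theorem, $\Lambda/\theta\Lambda$ has dimension $\kappa_i=\binom{2h}{i}-\binom{2h}{i-2}$ in degree $i\le h$, and vanishes in higher degrees. Dually, $\Lambda_0$ has dimension $\kappa_i$ in degree $2h-i$. By \eqref{series} and \eqref{kernel}, the reduced group has Poincar\'e polynomial
\[
\sum_{j=1}^\ell q^{2\sigma_{j-1}}\,\Pi\big(H^*(\Sym^{k_j}X)\big)-\sum_{i=0}^h\kappa_i\,\frac{q^{2\sigma_-+i}-q^{2\sigma_++2h-i}}{1-q^2}.
\]
At $q=1$ the second sum is $\sum_i\kappa_i(\Delta+h-i)$. The formula follows from the identities
\[
\sum_{i=0}^h\kappa_i=\binom{2h+1}{h},\qquad\sum_{i=0}^h(h-i)\kappa_i=4^h-\binom{2h+1}{h}.\qedhere
\]
\end{proof}

\begin{example}
Let $\varphi$ be the identity, so that $h=g$, $\ell=1$ and $m_j=0$. The integral Floer complex of $S^1\times\Sigma$ in its torsion spin$^c$ structure is
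\[
\Lambda[U]\cap\exp(\theta/U)\Lambda[U]\xrightarrow{\ 1-\exp(-\theta/U)\ }\Lambda[U].
\]
The reduced group has rank $\sB_{g-1}+\binom{2g+1}{g}-4^g$. This equals $0,0,1,10$ for $g=1,2,3,4$, in agreement with \cite{JM}.
\end{example}

\begin{proof}[Proof of Proposition \ref{elliptic}]
Take a cyclic cover of degree $\ell$ of an elliptic curve, totally ramified over two points $y,y'$ with inverse monodromies. It has genus $\ell$. Let $L=\mathcal O((\ell-1)\tilde y)$ with its natural lift, where $\tilde y$ lies over $y$. Then $\mu_y=\omega_y=\omega_{y'}^{-1}$ and $\mu_{y'}=1$, so $r_y(j)+r_{y'}(j)=\ell-1$. By \eqref{CW}, $k_j=m_j=0$ for all $j$.

Over $\Z[U]$, the module $P_j$ has basis $e_j=1-j\theta/U,\ \xi_1,\ \xi_2,\ \theta$, and $A_j$ has basis $Ue_j,\ \xi_1,\ \xi_2,\ \theta$. By \eqref{kernel}, $\ker\partial\cong\Z[U]^3$. The cokernel is generated by $\xi_1$, $\xi_2$, $\theta$ and the classes $u_j=e_j[j]$ for $j\in\Z/\ell$. The relations are $U(u_{j-1}-u_j)=\theta$.

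Put $v_j=u_{j-1}-u_j$, so that $\sum_jv_j=0$, and eliminate $\theta=Uv_1$. We are left with the generators $\xi_1$, $\xi_2$, $u_0$, $v_1$ and $v_j-v_1$ for $2\le j\le\ell-1$. The relations become $U(v_j-v_1)=0$ and $\ell Uv_1=0$, which gives the stated module. The reduced group has basis $\ell v_1$ and the $v_j-v_1$. It is not a direct summand, because $\ell v_1$ is divisible by $\ell$ in $\HMf_*$ but not in the reduced group.
\end{proof}

\end{document}
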